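\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Dir}{{\rm D}}
\newcommand{\Neu}{{\rm N}}
\DeclarePairedDelimiter\abs{|}{|}
\DeclarePairedDelimiter\norm{\Vert}{\Vert}
\DeclarePairedDelimiter\brak{\langle}{\rangle}

\begin{document}

\title[Subadditivity of eigenfrequencies]{Subadditivity of eigenfrequencies for compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B45, 35P15, 81Q35}

\begin{abstract}
We prove that the eigenvalues of a metric tree with Dirichlet leaves satisfy
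$\sqrt{\lambda_{m+n}} \le \sqrt{\lambda_m} + \sqrt{\lambda_n}$ for all $m$ and $n$. This gives the optimal bound
on every ratio $\lambda_k/\lambda_j$ and a sharp bound on every gap, and it implies the known inequalities of
Hile-Protter, Yang, and P\'olya type. On an arbitrary compact graph the inequality holds after a shift of the index, and we find
the optimal shift. We also determine the supremum of $\lambda_k/\lambda_j$, up to an absolute constant, for any given numbers of
cycles and Neumann leaves. These results settle three problems of Harrell, Kennedy, and Ramos.
Subadditivity is shown to hold for Euclidean domains as well.
\end{abstract}

\maketitle

\section{Introduction}

The study of universal relations among eigenvalues began with Payne, P\'olya, and Weinberger \cite{PPW}, who showed that
$\lambda_{n+1}/\lambda_n \le 1 + 4/d$ for the Dirichlet Laplacian on any bounded domain in $\bbR^d$.
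Their method was refined by Hile-Protter \cite{HP}, Yang \cite{Yang}, and Harrell-Stubbe \cite{HS}, but sharp bounds on individual eigenvalues
have required other ideas. Ashbaugh and Benguria proved that the ball maximizes $\lambda_2/\lambda_1$ \cite{AB92}, and that
$\lambda_k/\lambda_j \le \lceil k/j\rceil^2$ for Schr\"odinger operators with nonnegative potential on an interval \cite{AB89}.

Here we take up these questions on a compact, connected metric graph $\Gamma$.
Dirichlet conditions are imposed on a set $\calV_0$ of leaves (vertices of degree one), and standard conditions at the other vertices.
Vertices of degree two are suppressed. Given a bounded potential $W \ge 0$, let
\[
0 \le \lambda_1 < \lambda_2 \le \lambda_3 \le \cdots
\]
be the eigenvalues of $-\Delta + W$, the operator defined by the form $\int_\Gamma (\abs{u'}^2 + W\abs{u}^2)$ on
$\{u \in H^1(\Gamma): u|_{\calV_0} = 0\}$. Let $\beta$ be the first Betti number of $\Gamma$, let $\nu$ be the number of
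\emph{Neumann leaves}, meaning leaves not in $\calV_0$, and set
\[
M := \beta + \nu.
\]
A graph with $M=0$ is called a \emph{Dirichlet tree}.

We first recall what is known, taking $W=0$. For Dirichlet trees, Nicaise \cite{Nicaise} proved the Hile-Protter inequality and the bound
$\lambda_2/\lambda_1 \le 2+\sqrt5$. Demirel and Harrell \cite{DH} obtained Yang's inequality,
\begin{equation}\label{yang}
\sum_{\lambda_j < z} (z-\lambda_j)(z - 5\lambda_j) \le 0 \qquad \text{for } z>0.
\end{equation}
Borthwick, Harrell, and Yu \cite[\S5]{BHY} proved the general Harrell-Stubbe inequality and derived bounds on the gaps $\lambda_{n+1}-\lambda_n$.
The strongest ratio bounds to date are those of Harrell, Kennedy, and Ramos \cite{HKR}. By varying the edge lengths they showed
that $\lambda_2/\lambda_1 \le 4$, with equality only for intervals and equilateral stars. Counting nodal domains then gave
$\lambda_{2j} \le 4\lambda_j$, and hence
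\begin{equation}\label{hkr.tree}
\frac{\lambda_k}{\lambda_j} \le 4^{\lceil \log_2 (k/j) \rceil} \le \frac{4k^2}{j^2} \qquad\text{for } k>j.
\end{equation}

For general graphs $\lambda_2/\lambda_1$ is unbounded, as the balloon graphs of \cite{DH} and \cite[Ex.~1.5]{BHY} demonstrate.
It was shown in \cite{HKR} that
\begin{equation}\label{hkr.graph}
\frac{\lambda_k}{\lambda_j} \le \frac{4k^2}{(j-M)^2} \qquad\text{for } k > j > M.
\end{equation}
The following questions are items (1), (2), and (4) in the list of open problems in \cite[\S1]{HKR}.
\begin{itemize}
\item Does the interval maximize $\lambda_k/\lambda_1$ among Dirichlet trees? This was open already for $k=3$.
\item What is the best constant $C$ in the bound $\lambda_k/\lambda_j \le Ck^2/j^2$ for Dirichlet trees? Is it $9/4$?
\item Can $\lambda_k/\lambda_j$ be bounded in terms of $j$, $k$, $\beta$, and $\nu$ when $j \le M$?
\end{itemize}

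Our main result is a new universal inequality, which is additive in the frequencies $\sqrt{\lambda_n}$.
It is proven in \S\ref{frame.sec} and \S\ref{tree.sec}.

\begin{theorem}\label{tree.thm}
For a Dirichlet tree with potential $W \ge 0$, and all $m,n \ge 1$,
\begin{equation}\label{subadd}
\sqrt{\lambda_{m+n}} \le \sqrt{\lambda_m} + \sqrt{\lambda_n}.
\end{equation}
\end{theorem}

For an interval with $W=0$, equality holds for every $m$ and $n$. We have not found \eqref{subadd} in the literature even for
an interval with a potential.

\begin{corollary}\label{tree.cor}
For a Dirichlet tree with potential $W \ge 0$,
\begin{equation}\label{ratio.gap}
\frac{\lambda_k}{\lambda_j} \le \Big\lceil \frac{k}{j} \Big\rceil^2
\qquad\text{and}\qquad
\lambda_{n+1} - \lambda_n \le 2\sqrt{\lambda_1\lambda_n} + \lambda_1 \le (2n+1)\lambda_1.
\end{equation}
The ratio bound is optimal for every pair $k>j$, even with $W=0$. For $k \ge 3$, we have $\lambda_k = k^2\lambda_1$ if and only if
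$W=0$ and $\Gamma$ is an interval.
\end{corollary}

This answers the first question affirmatively. Taking $k=j+1$ with $j$ large shows that the answer to the second is $C=4$.
The gap bounds in \eqref{ratio.gap} are equalities for an interval, where the bound of \cite[Thm.~5.3]{BHY} has order $n^{3/2}\lambda_1$.
We will also see in \S\ref{tree.sec} that Yang's inequality \eqref{yang} is an average of the inequalities \eqref{subadd}, and that the
Harrell-Stubbe, Hile-Protter, and P\'olya inequalities for trees follow as well.

In \S\ref{cycle.sec} we show that subadditivity survives on every graph, at the cost of one index for each cycle and each Neumann leaf.

\begin{theorem}\label{shift.thm}
For any compact metric graph with potential $W\ge0$, and all $m,n \ge 1$,
\begin{equation}\label{shift}
\sqrt{\lambda_{m+n+M}} \le \sqrt{\lambda_{m+M}} + \sqrt{\lambda_{n+M}}.
\end{equation}
For no values of $\beta$ and $\nu$ can the shift $M$ be replaced by a smaller nonnegative integer.
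\end{theorem}

In particular, \eqref{hkr.graph} improves to $\lambda_k/\lambda_j \le \lceil (k-M)/(j-M) \rceil^2$.
The first $M$ eigenvalues require a different argument, given in \S\ref{low.sec}. It answers the third question, with the correct
dependence on all of the parameters.

\begin{theorem}\label{low.thm}
Fix $\beta,\nu \ge 0$ and $k > j \ge 1$. Then
\[
\frac23\, \frac{k(k+M)}{j^2} \le \sup_\Gamma \frac{\lambda_k}{\lambda_j} \le 100\pi^2\, \frac{k(k+M)}{j^2},
\]
where $W=0$ and the supremum is over graphs with Betti number $\beta$, with $\nu$ Neumann leaves, and with $\calV_0 \ne \emptyset$.
If $\calV_0 = \emptyset$ and $j \ge 2$, the upper bound holds with $(j-1)^2$ in place of $j^2$.
\end{theorem}

The numerical constants here are not meant to be sharp. The theorem shows that the growth of $\lambda_2/\lambda_1$ for balloons,
which is linear in $\beta$, is the fastest possible. For trees with only Neumann leaves, Harrell, Maltsev, and Osman \cite{HMO} have found
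the exact maximum of $\lambda_3/\lambda_2$ for a given number of edges, and it too grows linearly.

The optimality claims above rest on two examples, both with $W=0$.

\begin{example}\label{join.ex}
Given $j$ graphs, choose a Dirichlet leaf in each, merge these leaves into one standard vertex $o$, and attach to $o$ an edge of
length $\epsilon$ ending in a Dirichlet leaf. This creates no cycles or Neumann leaves. As $\epsilon \to 0$, each eigenvalue of the joined
graph converges to the corresponding eigenvalue of the disjoint union. Indeed, it is no larger, by min-max.
Conversely, a function $u$ on the joined graph satisfies $u(o)^2 \le \epsilon \norm{u'}^2$, and its $L^2$ norm on the short edge is at most
$\epsilon\norm{u'}$. Subtracting $u(o)$ times a fixed cutoff therefore turns low-energy functions into test functions for the disjoint union,
with relative error $O(\sqrt\epsilon)$.

Joining $j$ intervals of length $\pi$ in this way produces Dirichlet stars with $\lambda_j \to 1$ and $\lambda_k \to \lceil k/j\rceil^2$.
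\end{example}

\begin{example}\label{stem.ex}
For $n \ge 2$ and $r \ge 1$, let $S_{n,r}$ consist of a stem of length $(n-1)\pi$ with a Dirichlet leaf at one end and $r$ pendants at the other.
Each pendant is either a loop of length $\pi$ or an edge of length $\pi/2$ ending in a Neumann leaf. A Dirichlet condition at the junction would leave
$n-2$ eigenvalues below $1$, so $\lambda_n \ge 1$ by interlacing. The test function which is linear on the stem and constant on the pendants gives
$1/\lambda_1 \ge \pi^2(n-1)\big(\frac{n-1}3 + \frac{r}2\big) \ge \frac{\pi^2}{12}n(n+3r)$.
Let $S_{n,0}$ be the Dirichlet interval of length $n\pi$. Then for all $r \ge 0$,
\[
\lambda_n(S_{n,r}) \ge 1, \qquad 1/\lambda_1(S_{n,r}) \ge \tfrac23 n(n+r+1).
\]

Given $k>j$, set $n = \lceil k/j \rceil$, and distribute $\beta$ loops and $\nu$ Neumann edges among $j$ such graphs so that
each has $r \ge \lfloor M/j \rfloor$. The disjoint union has at most $j(n-1) < k$ eigenvalues below $1$, so it satisfies
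\[
\frac{\lambda_k}{\lambda_j} \ge \tfrac23 n \big(n + \lfloor M/j \rfloor + 1\big) \ge \frac23\,\frac{k(k+M)}{j^2}.
\]
Joining the components as in Example~\ref{join.ex} proves the lower bound in Theorem~\ref{low.thm}.
For $j=M \ge 1$ and $k = M+1$, the middle expression equals $16/3$. Thus there is a connected graph with
$\sqrt{\lambda_{M+1}} > 2\sqrt{\lambda_M}$, and this violates \eqref{shift} with any smaller shift.
\end{example}

The proof of Theorem~\ref{tree.thm} multiplies two families of eigenfunctions by oscillating phases and adds them.
Plane-wave multipliers have been used before, for example in \cite{DH} and in Filonov's proof \cite{Filonov} of Friedlander's inequality \cite{Friedlander}.
The new points are an exact identity for the energy of the sum, and the use of quaternionic phases to pass through the vertices.
In \S\ref{ext.sec} we apply the same identity to certain graphs with many cycles and to domains.

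\begin{theorem}\label{domain.thm}
Let $\Omega \subset \bbR^d$ be a bounded Lipschitz domain, and let $\lambda^\Dir_n$ and $\lambda^\Neu_n$, $n \ge 1$, be the Dirichlet and Neumann eigenvalues of
$-\Delta + W$, with $W \ge 0$ bounded. Then for all $m,n \ge 1$,
\[
\sqrt{\lambda^\Dir_{m+n}} \le \sqrt{\lambda^\Dir_m} + \sqrt{\lambda^\Dir_n}, \qquad
\sqrt{\lambda^\Neu_{m+n}} \le \sqrt{\lambda^\Dir_m} + \sqrt{\lambda^\Neu_n}.
\]
The first inequality holds for every bounded open set.
\end{theorem}

For $W=0$ and $n=1$, the second inequality is Friedlander's bound $\lambda^\Neu_{m+1} \le \lambda^\Dir_m$. For $m=1$, the theorem says that consecutive
frequencies of either problem never differ by more than $\sqrt{\lambda_1^\Dir}$. We make no claim of sharpness for $d \ge 2$.

\section{Quaternionic test functions}\label{frame.sec}

It is convenient to work with counting functions. For $\kappa>0$, set
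\[
q_\kappa(u) := \int_\Gamma \big(\abs{u'}^2 + (W - \kappa^2)\abs{u}^2\big), \qquad N(\kappa) := \#\{j: \lambda_j < \kappa^2\}.
\]
Then $N(\kappa)$ is the index of $q_\kappa$, i.e., the maximal dimension of a subspace of the form domain on which $q_\kappa$ is negative definite.
A Dirichlet condition at one additional point lowers the index by $0$ or $1$. We write $N^\Dir$ for the counting function obtained by making all
leaves Dirichlet. From now until the end of \S\ref{cycle.sec},
\[
a,b>0 \quad\text{and}\quad c := a+b.
\]

Let $\bbH \cong \bbR^4$ denote the quaternions, with the Euclidean inner product $\brak{\cdot,\cdot}$. Left multiplication by a unit quaternion
is an isometry. If $J$ is a unit imaginary quaternion, then left multiplication by $J$ is also skew-symmetric, and $J^2=-1$.

A \emph{frame} on $\Gamma$ assigns a unit imaginary quaternion $J_e$ to each oriented edge, changing sign when the orientation is reversed, such that
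\begin{equation}\label{balance}
\sum_{e \text{ leaving } o} J_e = 0
\end{equation}
at each vertex $o$ which is not a leaf. The frame is \emph{flat} if for every $t \in \bbR$ there is a continuous function $G_t: \Gamma \to \bbH$ with
$\abs{G_t}=1$ and
\begin{equation}\label{gauge}
G_t' = tJG_t
\end{equation}
on each edge. Frames play the role that affine functions have in \cite{Nicaise, DH, BHY}.

\begin{theorem}\label{frame.thm}
If $\Gamma$ admits a flat frame, then
\[
N(a+b) \ge N^\Dir(a) + N(b).
\]
\end{theorem}

The theorem comes from the following identity.

\begin{lemma}\label{identity.lemma}
Given a flat frame, and $u,v \in H^1(\Gamma;\bbH)$ with $u=0$ at every leaf, define
\[
f := G_{-b}u, \quad g := G_a v, \quad w := f+g, \quad A := f' + cJf, \quad B := g' - cJg.
\]
Then
\begin{equation}\label{identity}
\frac{q_a(u)}{a} + \frac{q_b(v)}{b} - \frac{q_c(w)}{c} = \frac{1}{abc}\int_\Gamma \Big(\abs{bA - aB}^2 + W\abs{bf - ag}^2\Big).
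\end{equation}
\end{lemma}

\begin{proof}
For any vectors $X$ and $Y$,
\begin{equation}\label{square}
\frac{\abs{X}^2}{a} + \frac{\abs{Y}^2}{b} - \frac{\abs{X+Y}^2}{c} = \frac{\abs{bX-aY}^2}{abc}.
\end{equation}
Since $\abs{f} = \abs{u}$ and $\abs{g} = \abs{v}$, this accounts for the terms containing $W$. By \eqref{gauge},
\[
G_{-b}u' = A - aJf, \qquad G_a v' = B + bJg, \qquad w' = A + B + cJ(g-f).
\]
Therefore
\begin{align*}
\abs{u'}^2 - a^2\abs{u}^2 &= \abs{A}^2 - 2a\brak{A,Jf}, \\
\abs{v'}^2 - b^2\abs{v}^2 &= \abs{B}^2 + 2b\brak{B,Jg}, \\
\abs{w'}^2 - c^2\abs{w}^2 &= \abs{A+B}^2 + 2c\brak{A+B,J(g-f)} - 4c^2\brak{f,g}.
\end{align*}
On the other hand, $f' = A - cJf$ and $g' = B + cJg$ give
\[
\brak{f,Jg}' = \brak{A,Jg} - \brak{B,Jf} - 2c\brak{f,g}.
\]
Using \eqref{square} again, we obtain the pointwise formula
\begin{equation}\label{pointwise}
\frac{\abs{u'}^2 - a^2\abs{u}^2}{a} + \frac{\abs{v'}^2 - b^2\abs{v}^2}{b} - \frac{\abs{w'}^2 - c^2\abs{w}^2}{c}
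= \frac{\abs{bA-aB}^2}{abc} - 2\brak{f,Jg}'.
\end{equation}
Because $f$ and $g$ are continuous on $\Gamma$,
\[
\int_\Gamma \brak{f,Jg}' = - \sum_{o}\, \sum_{e \text{ leaving } o} \brak{f(o), J_e\, g(o)}.
\]
The inner sum vanishes at a leaf since $f=0$ there, and at any other vertex by \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frame.thm}]
Let $E$ be the span, with quaternionic coefficients, of the real eigenfunctions counted by $N^\Dir(a)$. Define $F$ in the same way from
$N(b)$. The map $(u,v) \mapsto w$ of Lemma~\ref{identity.lemma} is real-linear on $E \oplus F$, and $w$ vanishes on $\calV_0$. For $(u,v) \ne 0$,
\[
\frac{q_c(w)}{c} \le \frac{q_a(u)}{a} + \frac{q_b(v)}{b} < 0.
\]
Hence the map is injective, and $q_c$ is negative definite on its image, which has real dimension $4N^\Dir(a) + 4N(b)$.
On $\bbH$-valued functions $q_c$ is a direct sum of four copies of the scalar form, so its index is $4N(c)$.
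\end{proof}

\section{Sharp bounds for trees}\label{tree.sec}

To apply Theorem~\ref{frame.thm} we need a flat frame. Complex phases would only allow $J = \pm i$, which cannot satisfy \eqref{balance} at a vertex of odd degree.
The quaternions remove this obstruction.

\begin{lemma}\label{treeframe.lemma}
Every tree admits a flat frame such that, at each vertex of degree $\ge 3$, the $J_e$ are not all collinear.
\end{lemma}

\begin{proof}
Fix a plane in the space of imaginary quaternions. Start at a leaf, with any unit vector in this plane, and move outward through the tree.
On arrival at a vertex of degree $d \ge 3$, exactly one of the $J_e$ leaving that vertex has been assigned. Choose the others so that all $d$ of them form a regular polygon
on the unit circle. This gives \eqref{balance}. To construct $G_t$, set $G_t=1$ at the initial leaf and continue it along each edge by
$G_t(x) = e^{txJ_e}G_t(0)$. There are no cycles, so no conflict can arise.
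\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree.thm}]
For a Dirichlet tree $N^\Dir = N$, so $N(a+b) \ge N(a)+N(b)$. If $a > \sqrt{\lambda_m}$ and $b > \sqrt{\lambda_n}$, this gives
$N(a+b) \ge m+n$, which means $\sqrt{\lambda_{m+n}} < a+b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tree.cor}]
By induction, $\sqrt{\lambda_{nj}} \le n\sqrt{\lambda_j}$. Taking $n = \lceil k/j \rceil$ gives the ratio bound, and Example~\ref{join.ex} shows that it is optimal.
The gap bounds follow from $\sqrt{\lambda_{n+1}} \le \sqrt{\lambda_n} + \sqrt{\lambda_1}$ and $\sqrt{\lambda_n} \le n\sqrt{\lambda_1}$.

Now suppose that $\lambda_k = k^2\lambda_1$ for some $k \ge 3$. Since $\sqrt{\lambda_k} \le \sqrt{\lambda_i} + (k-i)\sqrt{\lambda_1}$,
we have $\lambda_i = i^2\lambda_1$ for all $i \le k$. Let $\phi$ be the first eigenfunction, positive away from the leaves.
Apply Lemma~\ref{identity.lemma} with $a=b=\sqrt{\lambda_1}$, $u = \phi\xi_0$, and $v = \phi\eta_0$, where $\xi_0,\eta_0 \in \bbH$.
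If the right side of \eqref{identity} were positive for all $(\xi_0,\eta_0) \ne 0$, then $q_{2a}$ would have index at least $8$ on $\bbH$-valued functions,
contradicting $\lambda_2 = 4\lambda_1$. So it vanishes for some nonzero pair. In terms of $\xi := G_{-a}\xi_0$ and $\eta := G_a\eta_0$, which never vanish
simultaneously, this means that
\begin{equation}\label{equality}
\phi'\,(\xi-\eta) + a\phi\, J(\xi+\eta) = 0, \qquad W\phi^2\abs{\xi-\eta}^2 = 0 \quad\text{a.e.}
\end{equation}
The first equation holds on each closed edge by continuity. It shows that $\xi \ne \eta$ wherever $\phi>0$, and then the second gives $W=0$.

At a vertex of degree $\ge 3$ we must have $\xi+\eta=0$, for otherwise every $J_e$ would be a real multiple of $(\xi-\eta)(\xi+\eta)^{-1}$.
By \eqref{equality}, $\phi'$ then vanishes along every edge at that vertex. As $\phi$ is strictly concave on edges, no edge joins two such vertices.
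Hence $\Gamma$ is an interval or a star whose edges all have length $\pi/2a$. Such a star has $\lambda_3 = \lambda_2$, which is excluded.
\end{proof}

Next we show that the earlier inequalities are consequences of subadditivity alone.

\begin{proposition}\label{yang.prop}
Any nondecreasing sequence $0<\lambda_n \to \infty$ which satisfies \eqref{subadd} also satisfies Yang's inequality \eqref{yang}.
\end{proposition}

\begin{proof}
By scaling we may take $z=1$. The counting function $N$ of the sequence is superadditive on $(0,\infty)$. Extend it to an odd function on $\bbR$. For $(s,t)\in\bbR^2$, define
\[
P(s,t) := \frac{st(s+t)}{\sqrt{1 - \frac43(s^2+st+t^2)}}
\]
inside the ellipse where the radicand is positive, and $P:=0$ elsewhere. The product
\[
P(s,t)\,\big[N(s) + N(t) + N(-s-t)\big]
\]
is $\le 0$ for $s,t>0$. It is invariant under permutations of the triple $(s,t,-s-t)$ and under a change of all three signs, so it is $\le 0$ everywhere.
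These symmetries preserve area, so the three terms have equal integrals, and $\iint P(s,t)N(s)\,ds\,dt \le 0$.

For $\abs{s}<1$, the substitution $t = -\frac{s}2 + \frac{\sqrt3}{2}\sqrt{1-s^2}\,\sin\theta$ gives
\[
\int_\bbR P(s,t)\,dt = \frac{\sqrt3}{2} \int_{-\pi/2}^{\pi/2} s\Big(\frac34(1-s^2)\sin^2\theta - \frac{s^2}{4}\Big)\,d\theta
= \frac{\sqrt3\,\pi}{16}\, s(3-5s^2).
\]
This integral vanishes for $\abs{s} \ge 1$. We conclude that
\[
0 \ge 4\int_0^1 N(s)\,s(3-5s^2)\,ds = \sum_{\lambda_j<1} (1-\lambda_j)(1-5\lambda_j). \qedhere
\]
\end{proof}

The terms in \eqref{yang} change sign at most once as $j$ increases, from positive to negative. The inequality therefore persists when they are multiplied
by positive weights which are nondecreasing in $j$. This is the Harrell-Stubbe inequality of \cite[Thm.~5.2]{BHY}, and the weights $(z-\lambda_j)^{-2}$ give the
Hile-Protter inequality. By Theorem~\ref{shift.thm}, all of these bounds apply on an arbitrary graph to the shifted sequence $(\lambda_{n+M})_{n \ge 1}$.

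Finally, for a Dirichlet tree of total length $L$, Fekete's lemma and Weyl's law give
$\inf_n \sqrt{\lambda_n}/n = \lim_n \sqrt{\lambda_n}/n = \pi/L$. This recovers the P\'olya-type bound $\lambda_n \ge \pi^2n^2/L^2$ contained in \cite[Thm.~4.7]{BKKM}.

\section{Graphs with cycles}\label{cycle.sec}

In this section we prove Theorem~\ref{shift.thm}. Graphs are now allowed to be disconnected, with $\beta$ and $\nu$ summed over components.
Define the \emph{defect}
\[
\delta(\Gamma) := N_\Gamma(a) + N_\Gamma(b) - N_\Gamma(c),
\]
which is also additive over components. As in the proof of Theorem~\ref{tree.thm}, the inequality \eqref{shift} follows once we show that
\begin{equation}\label{defect}
\delta(\Gamma) \le \beta + \nu
\end{equation}
for all $a,b>0$. For $\beta=0$ this is a consequence of Theorem~\ref{frame.thm} and Lemma~\ref{treeframe.lemma}, since $N^\Dir \ge N - \nu$.

Let $\Gamma_x$ be the graph obtained by imposing a Dirichlet condition at $x \in \Gamma$, with $x$ split into leaves. By interlacing,
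\begin{equation}\label{interlace}
\delta(\Gamma) \le \delta(\Gamma_x) + 2.
\end{equation}
Opening the cycles one at a time would thus give only $\delta \le 2\beta+\nu$. The task is to save one unit for each cycle.

Counting functions are left-continuous, so $\delta(\Gamma)$ is unchanged if $a$ and $b$ are decreased slightly. We may therefore assume that $a/b$ is irrational,
and that $a^2$, $b^2$, $c^2$ avoid the spectra of finitely many given graphs.

We will use the following standard reduction. Let $T$ be a part of $\Gamma$ attached to the rest at a single point $o$, and let $N_T$ be its counting function with a
Dirichlet condition at $o$. If $\kappa^2$ is not an eigenvalue of this problem, there is a unique $h$ on $T$, with $h(o)=1$ and $h=0$ on $\calV_0 \cap T$,
which is $q_\kappa$-orthogonal to the form domain of that problem. Put $\alpha_T(\kappa) := q_\kappa(h)$. Writing $u|_T = u(o)h + u_0$ gives
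\begin{equation}\label{schur}
q_\kappa(u|_T) = \alpha_T(\kappa)\,u(o)^2 + q_\kappa(u_0).
\end{equation}
In computing the index, we may thus replace $T$ by a point interaction of strength $\alpha_T(\kappa)$ at $o$, provided we add $N_T(\kappa)$.

\begin{lemma}\label{onecycle.lemma}
The bound \eqref{defect} holds if $\Gamma$ is connected and $\beta=1$.
\end{lemma}

\begin{proof}
The graph consists of a cycle $C$, with forests $T_i$ attached at its vertices $o_i$. For $\kappa \in \{a,b,c\}$ consider the operator
\[
H_\kappa := -\frac{d^2}{dx^2} + W - \kappa^2 + \sum_i \alpha_{T_i}(\kappa)\,\delta_{o_i}
\]
on $C$. Let $\iota_\kappa$ be its number of negative eigenvalues, and let $z_\kappa(x)$ be the corresponding number with a Dirichlet condition at $x \in C$. By \eqref{schur},
\[
N_\Gamma(\kappa) = \iota_\kappa + \sum_i N_{T_i}(\kappa), \qquad N_{\Gamma_x}(\kappa) = z_\kappa(x) + \sum_i N_{T_i}(\kappa).
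\]

We need two facts from Floquet theory \cite{Eastham, BES}. Let $\mu_0 < \mu_1 \le \mu_2 < \mu_3 \le \cdots$ be the eigenvalues of $H_\kappa$ on $C$.
\begin{enumerate}
\item[(i)] For $p \ge 1$, the eigenfunctions for $\mu_{2p-1}$ and $\mu_{2p}$ have exactly $2p$ zeros on $C$.
\item[(ii)] If $H_\kappa$ is extended periodically to an interval of $n$ periods with Dirichlet ends, then it has $n\omega_\kappa + o(n)$ negative eigenvalues.
For $p \ge 0$, we have $\omega_\kappa > 2p$ if and only if $\mu_{2p}<0$.
\end{enumerate}
The second holds because the integrated density of states equals $2p$ at the lower band edge $\mu_{2p}$ and increases strictly across the band.
The point interactions cause no difficulty. If $\psi>0$ is the ground state on $C$, the substitution $u = \psi y$ converts $H_\kappa u = \mu u$ to the
classical equation $-(\psi^2y')' = (\mu-\mu_0)\psi^2 y$.

Suppose that $\delta(\Gamma) \ge \nu+2$. Each $\Gamma_x$ with $x \in C$ is a forest, so $\delta(\Gamma_x) \le \nu$, and equality must hold in \eqref{interlace}.
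Thus for every $x \in C$,
\begin{equation}\label{z.iota}
z_a(x) = \iota_a - 1, \qquad z_b(x) = \iota_b - 1, \qquad z_c(x) = \iota_c, \qquad \delta(\Gamma_x) = \nu.
\end{equation}
In particular $z_\kappa$ does not depend on $x$. The last equality forces each component of $\Gamma_x$ to have defect equal to its number of Neumann leaves.
Taking $x = o_i$, we see that this is true of $T_i$. Hence
\begin{equation}\label{z.sum}
\sum_i \delta(T_i) = \nu, \qquad z_a + z_b = z_c.
\end{equation}

We claim that $\iota_a$ is odd. If not, then $\iota_a = 2p$ with $p \ge 1$, and the eigenvalue $\mu_{2p-1}$ of $H_a$ is negative. Let $x$ be a zero of its eigenfunction.
By (i) and Sturm's theorem, $\mu_{2p-1}$ is the $2p$-th eigenvalue for the Dirichlet condition at $x$. Then $z_a(x) \ge 2p$, contradicting \eqref{z.iota}.

It follows that $z_a = 2p$ is even and that $\mu_{2p}<0$, so $\omega_a > z_a$ by (ii). Similarly, $z_b$ is even and $\omega_b > z_b$.
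Now $\iota_c = z_a+z_b$ is even, so (ii) gives $\omega_c \le \iota_c$. Therefore
\[
\omega_a + \omega_b - \omega_c > 0.
\]
Cut $C$ at a point which is not a vertex, and glue $n$ copies of the resulting graph end to end, with Dirichlet conditions at the two free ends.
This is a tree with $n\nu$ Neumann leaves. By \eqref{schur}, \eqref{z.sum}, and (ii), its defect is
\[
n\nu + n(\omega_a+\omega_b-\omega_c) + o(n).
\]
For large $n$ this contradicts the case $\beta=0$ of \eqref{defect}.
\end{proof}

\begin{lemma}\label{bridge.lemma}
Suppose that a point $x$ inside an edge separates $\Gamma$ into two graphs $T_1$ and $T_2$, each with Betti number less than $\beta$.
If \eqref{defect} holds for all graphs with Betti number less than $\beta$, then it holds for $\Gamma$.
\end{lemma}

\begin{proof}
Give each $T_i$ a Dirichlet condition at $x$, and let $M_i$ be its value of $\beta+\nu$, so that $M_1+M_2=M$.
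For $\kappa \in \{a,b,c\}$ define an angle $\theta_i(\kappa)$ by
\[
\kappa\cot\theta_i(\kappa) = \alpha_{T_i}(\kappa), \qquad N_{T_i}(\kappa) < \theta_i(\kappa)/\pi < N_{T_i}(\kappa)+1.
\]
By \eqref{schur}, $N_\Gamma$ equals $N_{T_1}+N_{T_2}+1$ if $\cot\theta_1+\cot\theta_2<0$, and equals $N_{T_1}+N_{T_2}$ otherwise. Equivalently,
\begin{equation}\label{angles}
\pi N_\Gamma(\kappa) < \theta_1(\kappa)+\theta_2(\kappa) \le \pi N_\Gamma(\kappa) + \pi.
\end{equation}

For an interval of length $t$ with $W=0$ and a Dirichlet condition at the far end, the angle is $\kappa t$, provided $\kappa t \notin \pi\bbZ$.
Let $T_i(t)$ be the graph obtained by attaching this interval to $T_i$ at $x$. Given $\epsilon \in (0,\pi)$, Kronecker's theorem provides $t>0$,
with $at,bt,ct \notin \pi\bbZ$, and integers $m,n$ such that
\[
\theta_i(a) + at \in (\pi m, \pi m+\epsilon), \qquad \theta_i(b) + bt \in (\pi n, \pi n+\epsilon).
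\]
By \eqref{angles} for $T_i(t)$, this graph has $N(a)=m$ and $N(b)=n$. The hypothesis gives $N(c) \ge m+n-M_i$, and so
\[
\theta_i(c) + ct > \pi(m+n-M_i) > \theta_i(a)+\theta_i(b)+ct-2\epsilon-\pi M_i.
\]
Letting $\epsilon \to 0$ yields $\theta_i(c) \ge \theta_i(a)+\theta_i(b)-\pi M_i$. We add these inequalities for $i=1,2$ and apply \eqref{angles} to obtain
$N_\Gamma(c) + 1 > N_\Gamma(a)+N_\Gamma(b)-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift.thm}]
We prove \eqref{defect} by induction on $\beta$. By Lemma~\ref{onecycle.lemma}, we may assume that $\Gamma$ is connected and $\beta \ge 2$.

Suppose first that two distinct cycles meet. Then they have a common vertex $o$ at which they use different pairs of edge ends.
The linear map which takes an element of the cycle space to its coefficients on the edge ends at $o$ thus has rank at least $2$.
Its kernel is the cycle space of $\Gamma_o$. Hence $\Gamma_o$ has Betti number at most $\beta-2$, and \eqref{interlace} gives $\delta(\Gamma) \le \beta+\nu$.

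Otherwise the cycles are pairwise disjoint. Take a shortest path between two of them. Its first edge lies on no cycle, so it separates the two cycles,
and Lemma~\ref{bridge.lemma} applies.

The optimality of the shift was shown in Example~\ref{stem.ex}.
\end{proof}

\section{Ratios of low eigenvalues}\label{low.sec}

It remains to prove the upper bound in Theorem~\ref{low.thm}. We set $W=0$, and assume only that each component of $\Gamma$ contains a Dirichlet leaf.
The form domain $\calH$ is then a Hilbert space with norm $\norm{u'}$.

The first step is to bound the supremum of a function in terms of $\lambda_k$, after pinning it at a few well-chosen points.

\begin{lemma}\label{sup.lemma}
Let $p \ge 1$ and $n = \lceil k/p \rceil$. There is a set $X \subset \Gamma$ of $p-1$ points such that every $u \in \calH$ vanishing on $X$ satisfies
\[
\norm{u}_\infty^2 \le \frac{(2n-1)\pi}{\sqrt{\lambda_k}}\, \norm{u'}^2.
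\]
\end{lemma}

\begin{proof}
Let $K_x \in \calH$ represent evaluation at $x$. It depends continuously on $x$, so we can choose $x_1,\dots,x_p$ to maximize the Gram determinant of $K_{x_1},\dots,K_{x_p}$.
The maximum is positive, so these points are distinct and lie outside $\calV_0$. Let $\calH_i$ consist of the functions in $\calH$ vanishing at $x_l$ for all $l \ne i$.
Let $t_i$ be the orthogonal projection of $K_{x_i}$ onto $\calH_i$, and put $R_i := \norm{t_i'}^2 = t_i(x_i)$.
The Gram determinant is $R_i$ times a factor independent of $x_i$. By maximality, the projection of any $K_x$ onto $\calH_i$ has squared norm at most $R_i$. Thus
\[
\norm{u}_\infty^2 \le R_i \norm{u'}^2 \qquad\text{for } u \in \calH_i,
\]
and it suffices to show that $\min_i R_i \le (2n-1)\pi/\sqrt{\lambda_k}$.

The function $h_i := t_i/R_i$ is piecewise linear and harmonic away from $\calV_0$ and the points $x_l$, and it satisfies $h_i(x_l) = \delta_{il}$.
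By the maximum principle, $h_i \ge 0$ and $\sum_i h_i \le 1$. The sets $\{h_i > 1/2\}$ are therefore disjoint.

For $u \in \calH_i$ we have $\int_\Gamma u't_i' = u(x_i)$. Applying this to $u = \int_0^{t_i} F$, with $F$ bounded and measurable, gives
\begin{equation}\label{flux}
\int_\Gamma F(t_i)\,\abs{t_i'}^2 = \int_0^{R_i} F.
\end{equation}
Taking $F$ to be the indicator of the image of a segment on which $t_i$ is linear shows that $\abs{t_i'} \le 1$. Hence, for a piecewise smooth $\varphi$ with $\varphi(0)=0$, \eqref{flux} implies
\[
\norm{(\varphi\circ t_i)'}^2 = \int_0^{R_i} \abs{\varphi'}^2, \qquad \norm{\varphi\circ t_i}^2 \ge \int_0^{R_i} \varphi^2.
\]
Let $\varphi$ vanish on $[0,R_i/2]$, and range over the span of the first $n$ Dirichlet-Neumann modes of $[R_i/2,R_i]$.
We obtain an $n$-dimensional space of functions vanishing outside $\{h_i>1/2\}$, with Rayleigh quotient at most $((2n-1)\pi/R_i)^2$.
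These $p$ spaces together give $\sqrt{\lambda_k} \le \sqrt{\lambda_{np}} \le (2n-1)\pi/\min_i R_i$.
\end{proof}

The second step is an isoperimetric estimate in which the number of Dirichlet leaves does not appear.

\begin{lemma}\label{level.lemma}
If $\rho \ge 0$ is continuous on $\Gamma$, real-analytic on each closed edge, and zero on $\calV_0$, then
\[
\frac{\sqrt{\lambda_k}}{\pi} \int_\Gamma \rho \le (k+3M)\max\rho + 2\int_\Gamma \abs{\rho'}.
\]
\end{lemma}

\begin{proof}
For all but finitely many $s \in (0,\max\rho)$, the level set $\{\rho=s\}$ consists of a finite number $m(s)$ of noncritical points inside edges.
Then $Y := \{\rho \ge s\}$ is a metric graph with at most $m(s)+\nu$ leaves, Betti number at most $\beta$, and all other vertices of degree $\ge 3$.
Each of its components has a leaf.

Suppose a component has $E$ edges, $l$ leaves, $V$ other vertices, and Betti number $\beta'$. From $E = l+V+\beta'-1$ and $2E \ge l+3V$ we get $E \le 2l+3\beta'-3$.
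Hence $Y$ has at most $2m(s)+3M$ edges. An edge of length $\ell$ supports at least $\ell\sqrt{\lambda_k}/\pi - 1$ Dirichlet sine modes with eigenvalue below $\lambda_k$.
By min-max there are fewer than $k$ such modes in all, so
\[
\frac{\sqrt{\lambda_k}}{\pi}\,\abs{Y} \le k + 3M + 2m(s).
\]
Now integrate over $s$, using the co-area formula $\int m(s)\,ds = \int_\Gamma \abs{\rho'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low.thm}]
Let $p = \lceil j/2 \rceil$ and $r = j-p+1$, so that $pr \ge j^2/4$, and take $X$ and $n$ from Lemma~\ref{sup.lemma}. The span of the first $j$ eigenfunctions contains
$L^2$-orthonormal functions $u_1,\dots,u_r$ vanishing on $X$. Set $\rho := \sum_i u_i^2$. Then
\[
\int_\Gamma \rho = r, \qquad \int_\Gamma \abs{\rho'} \le 2r\sqrt{\lambda_j}, \qquad \max\rho \le \frac{(2n-1)\pi\lambda_j}{\sqrt{\lambda_k}}.
\]
The last bound holds because $\rho(x)$ is the maximum of $u(x)^2$ over $L^2$-unit vectors $u$ in the span of the $u_i$.
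For $y := \sqrt{\lambda_k/\lambda_j}$, Lemma~\ref{level.lemma} and the inequality $2n-1 \le 3k/p$ give
\[
y^2 \le 4\pi y + \pi^2\,\frac{(k+3M)(2n-1)}{r} \le 4\pi y + 36\pi^2\,\frac{k(k+M)}{j^2}.
\]
Hence $y \le 4\pi + 6\pi\sqrt{k(k+M)}/j \le 10\pi\sqrt{k(k+M)}/j$, as claimed.

If $\calV_0 = \emptyset$, we apply this bound to $\Gamma_x$ for a point $x$ inside an edge. The value of $M$ does not increase, and interlacing gives
$\lambda_k(\Gamma) \le \lambda_k(\Gamma_x)$ and $\lambda_j(\Gamma) \ge \lambda_{j-1}(\Gamma_x)$. The lower bound was proven in Example~\ref{stem.ex}.
\end{proof}

\section{Extensions of the main inequality}\label{ext.sec}

We close with two settings in which \eqref{subadd} holds with no shift, although the underlying space is not a tree.

\subsection{Saguaro and lattice graphs}
By Theorem~\ref{frame.thm}, any graph with a flat frame and no Neumann leaves satisfies \eqref{subadd}, and hence \eqref{ratio.gap}, however large $\beta$ may be.

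A \emph{saguaro graph} \cite[\S6.1]{BHY} is obtained from a Dirichlet tree by replacing every edge with the same number of parallel copies.
Copying $J_e$ and $G_t$ from the tree onto the parallel edges gives a flat frame. Thus the bound $\lambda_2/\lambda_1 \le 2+\sqrt5$ found in \cite{BHY} for these graphs
improves to $4$. The value $4$ is attained when the underlying tree is an equilateral star and $W=0$.

If $\Gamma$ carries a continuous function $h$ which has slope $\pm1$ on each edge and satisfies the standard condition at all vertices other than leaves,
then $J = ih'$ and $G_t = e^{ith}$ define a flat frame. For example, let $\Gamma$ consist of the edges of the lattice $\bbZ^d$ which meet a finite set of sites, with Dirichlet conditions at the endpoints
outside this set. Then we can take $h = x_1+\dots+x_d$.

\subsection{Euclidean domains}
In $\bbR^d$ a single coordinate direction serves as the frame, and the transverse derivatives can be treated like the potential.

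\begin{proof}[Proof of Theorem~\ref{domain.thm}]
Define $q_\kappa$ on $\Omega$ with $\abs{\nabla u}^2$ in place of $\abs{u'}^2$. For complex-valued $u \in H^1_0(\Omega)$ and $v \in H^1(\Omega)$, set
\[
f := e^{-ibx_1}u, \qquad g := e^{iax_1}v, \qquad w := f+g, \qquad c := a+b.
\]
The formula \eqref{pointwise} holds almost everywhere, with $J=i$ and with primes denoting $\partial_1$. Its last term integrates to zero over $\Omega$, because $f \in H^1_0(\Omega)$.
For $l \ge 2$ we have $\abs{\partial_l f} = \abs{\partial_l u}$ and $\abs{\partial_l g} = \abs{\partial_l v}$. Applying \eqref{square} to the pairs $(\partial_l f,\partial_l g)$ and
$(\sqrt{W}f,\sqrt{W}g)$ therefore yields
\[
\frac{q_c(w)}{c} \le \frac{q_a(u)}{a} + \frac{q_b(v)}{b}.
\]
Take $a > \sqrt{\lambda^\Dir_m}$ and $b > \sqrt{\lambda^\Neu_n}$, and let $u$ and $v$ range over the spans of the first $m$ Dirichlet and the first $n$ Neumann eigenfunctions.
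Then $q_c(w)<0$ whenever $(u,v) \ne 0$. The functions $w$ thus form an $(m+n)$-dimensional subspace of $H^1(\Omega)$, and $\sqrt{\lambda^\Neu_{m+n}} < a+b$.
If $v$ is taken from the first $n$ Dirichlet eigenfunctions instead, with $b > \sqrt{\lambda^\Dir_n}$, then $w \in H^1_0(\Omega)$.
This gives the Dirichlet inequality, with no assumption on the boundary.
\end{proof}

\end{document}
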